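\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Independence of the Colored Jones Polynomials]{Positive Braids and the Independence of the Colored Jones Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every finite set of colors containing $1$ is the exact set of colors in which the colored Jones polynomials of two positive braid links agree. In particular, there is no $N$ for which the first $N$ colored Jones polynomials of a link determine the next one, even among links of plane curve singularities. We also show that, for every $N$, a non-split link with at least two components, one of them unknotted, shares its $N$-th colored Jones polynomial with infinitely many other links.
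\end{abstract}

\maketitle

\section{Introduction}

For a link $L$ and a positive integer $N$, let $J_L(N)$ be the colored Jones polynomial in which every component has framing zero and carries the $N$-dimensional representation of $sl_2$. The unknot has the value $[N]=(q^{N/2}-q^{-N/2})/(q^{1/2}-q^{-1/2})$, and we write $J'_L(N)=J_L(N)/[N]$. Thus $J_L(1)=1$, and for a knot $J'_K(2)$ is the Jones polynomial.

The polynomials belonging to different colors are closely tied to one another. In~\cite{a}, Cody Armond proved that if a knot is the closure of a positive braid, then the coefficients of $J'_K(N)$ begin with a $1$ followed by $N-1$ zeros. Abhijit Champanerkar and Ilya Kofman~\cite{ck} showed that this pattern repeats when the braid contains a full twist, and Oliver Dasbach and Xiao-Song Lin~\cite{dl} found coefficients that do not depend on the color for alternating knots. Stavros Garoufalidis and Thang L\^e~\cite{gl} proved that the whole sequence satisfies a linear recursion, so that it is determined by the recursion and finitely many terms. It is natural to ask how much one color knows about the others. Is there a finite list of colors which determines all the rest? Does agreement in a large color force agreement in the small ones?

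For links we give a complete answer. Agreement in finitely many colors forces agreement in no other nontrivial color, and this is already so for positive braids.

\begin{theorem}
\label{main}
Let $S$ be a set of positive integers. There are links $L_+$ and $L_-$ with
$$\{N : J_{L_+}(N)=J_{L_-}(N)\}=S$$
if and only if $S$ is a finite set containing $1$ or is the set of all positive integers.

Furthermore, $L_+$ and $L_-$ can be taken to be closures of positive braids which are links of isolated plane curve singularities.
\end{theorem}

The links are explicit, and Theorem~\ref{leading} gives the first term in which their polynomials differ. The colors are also independent in the following stronger sense.

\begin{corollary}
\label{independent}
For each $N=2,\ldots,M$ let $\sim_N$ be any equivalence relation on $\{1,\ldots,l\}$. There are closures of positive braids $L_1,\ldots,L_l$ such that, for $2\leq N\leq M$,
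$$J_{L_i}(N)=J_{L_j}(N)\quad\text{if and only if}\quad i\sim_N j.$$
\end{corollary}

For a single color we obtain infinite families. The next theorem applies, for example, to the Hopf link, the Whitehead link and the Borromean rings.

\begin{theorem}
\label{infinite}
Let $N\geq2$, and let $L$ be a non-split link with at least two components, one of which is unknotted. Then infinitely many distinct links have the same $N$-th colored Jones polynomial as $L$.
\end{theorem}

The earlier constructions known to us work either in very small colors or in all colors at once. For $N=2$ there are the infinite families of Taizo Kanenobu~\cite{k} and of Shalom Eliahou, Louis Kauffman and Morwen Thistlethwaite~\cite{ekt}. Closest to Theorem~\ref{infinite} are Pawe\l{} Traczyk's closed $3$-braids with proportional Jones polynomials~\cite{t}. Rotors of order three~\cite{apr} preserve the Kauffman polynomial, and hence the colors $2$ and $3$. At the other extreme, mutation of knots preserves every color~\cite{mt}, and there are non-mutant knots which agree in every color~\cite{st}.

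Our results concern links whose components all carry the same color. The number of components in Theorem~\ref{main} grows with $S$, and we have not been able to obtain knots. In particular, this paper does not decide whether some fixed color detects the unknot.

\subsection{Plan of paper}
Section~\ref{characters} attaches a character to a colored braid and describes the effect of a full twist on it. In section~\ref{cores} we find, for each $N$, a family of braids which the color $N$ cannot tell apart, and deduce Theorem~\ref{infinite}. In section~\ref{positive} these families are combined to prove Theorem~\ref{main} and Corollary~\ref{independent}.

\section{Characters of Braids}
\label{characters}

Put $q=e^{-h}$, and let $V_n$ be the $n$-dimensional irreducible representation of $U_h(sl_2)$, regarded as a free module over $\C[[h]]$. A positive curl on a strand colored $V_n$ multiplies the invariant of a framed link by
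$$\theta_n=e^{h(n^2-1)/4}.$$
Rational powers of $\theta_n$ are defined by this exponential. When the components of $L$ have different colors we write $J_L(n_1,\ldots,n_\mu)$, always with framing zero on each component.

Our calculations take place in the ring $\A=\C[[h,u^2]]$. It contains the characters
$$\chi_n(u)=\frac{\sinh nu}{\sinh u}.$$

Let $\beta$ be a braid whose closure $\hat\beta$ has components colored $n_1,\ldots,n_\mu$. Suppose the $i$-th component uses $s_i$ strands and has self-writhe $w_i$. The braid acts on the tensor product $W$ of the colors of its strands and commutes with $U_h(sl_2)$. It therefore acts on each multiplicity space $M_n$ in the decomposition $W=\bigoplus_n M_n\otimes V_n$.

\begin{definition}
The character of the colored braid $\beta$ is
$$\ch{\beta}=\prod_{i}\theta_{n_i}^{-w_i}\,\sum_n\tr(\beta|M_n)\,\chi_n\in\A.$$
\end{definition}

The sum over $n$ is the trace on $W$ of $\beta$ composed with the operator which multiplies vectors of weight $j$ by $e^{ju}$. The character is unchanged by conjugating the braid.

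For rational $s$, define a $\C[[h]]$-linear operator on $\A$ by
$$T^sf=\frac{e^{-sh/4}}{\sinh u}\exp\Bigl(\frac{sh}{4}\,\partial_u^2\Bigr)(f\sinh u).$$
This makes sense because the exponential preserves series which are odd in $u$. Since $\partial_u^2\sinh nu=n^2\sinh nu$, we have $T^s\chi_n=\theta_n^s\chi_n$. We write $T=T^1$.

Let $\beta\otimes\beta'$ denote two braids placed side by side, and let $\Delta^2$ denote the positive full twist on all the strands of the braid which it multiplies.

\begin{lemma}
\label{rules}
a) $J_{\hat\beta}(n_1,\ldots,n_\mu)$ is the value of $\ch\beta$ at $u=h/2$.

b) $\ch{\beta\otimes\beta'}=\ch\beta\ch{\beta'}$.

c) $\ch{\Delta^2\beta}=\prod_i\theta_{n_i}^{-s_i^2}\;T\ch\beta$.
\end{lemma}

\begin{proof}
We use two standard properties of the invariants of Reshetikhin and Turaev~\cite{rt,rj}. The invariant of $\hat\beta$ with the blackboard framing is the quantum trace $\sum_n\tr(\beta|M_n)[n]$, and
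\begin{equation}
\label{fulltwist}
\Delta^2\text{ acts on }M_n\text{ as the scalar }\theta_n\prod_i\theta_{n_i}^{-s_i}.
\end{equation}
Part a) follows because $\chi_n(h/2)=[n]$ and the factors $\theta_{n_i}^{-w_i}$ reset the framings to zero. Part b) holds because the trace on $W$ described above is multiplicative under tensor products. Part c) follows from (\ref{fulltwist}), since the full twist increases $w_i$ by $s_i(s_i-1)$.
\end{proof}

To tell links apart we will follow the terms of lowest degree through these operations. Give $h$ and $u^2$ degree $1$, and let $\m$ be the ideal they generate. Define
$$Hf=\frac1u\exp\Bigl(\frac h4\,\partial_u^2\Bigr)(uf).$$
This is the heat operator on radial functions of three variables. It preserves degree, and $H(u^2)=u^2+\frac32h$.

\begin{lemma}
\label{heat}
a) Let $g$ be a unit of $\A$. Then $Tg$ is a unit, so that we may define $\E_g(f)=T(gf)/Tg$. If $f\equiv f_d \pmod{\m^{d+1}}$ with $f_d$ homogeneous of degree $d$, then
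$$\E_g(f)\equiv Hf_d\pmod{\m^{d+1}}.$$

b) As formal power series in $s$,
$$\log H(e^{su^2})=\sum_{j\geq1}\Bigl(\frac{3h^j}{2j}+h^{j-1}u^2\Bigr)s^j.$$
\end{lemma}

\begin{proof}
Part a: Give $u$ degree $1/2$. The operator $h\partial_u^2$ preserves degree, while $(\sinh u)/u$ and $e^{-h/4}$ are congruent to $1$ modulo $\m$. Hence $Tf\equiv Hf_d$ modulo $\m^{d+1}$. If $g_0$ is the constant term of $g$, it follows that $Tg\equiv g_0$ modulo $\m$ and that $T(gf)\equiv g_0Hf_d$ modulo $\m^{d+1}$.

Part b: We have
$$uH(e^{su^2})=u\,(1-hs)^{-3/2}\exp\Bigl(\frac{su^2}{1-hs}\Bigr),$$
because both sides solve $\partial_hF=\frac14\partial_u^2F$ and they agree at $h=0$. Divide by $u$ and take logarithms.
\end{proof}

\section{Torus Knots with a Core: Proof of Theorem 3}
\label{cores}

For $p\geq1$, let
$$E_p=\sigma_1^2\sigma_2\cdots\sigma_p\in B_{p+1}.$$
This positive braid is conjugate to the braid traced out by $0$ and the $p$-th roots of unity when the plane is rotated through $2\pi/p$. In particular $E_p^p=\Delta^2$. If $r>0$ is prime to $p$, then the closure of $E_p^r$ has two components. One is the core of the solid torus. The other is a $(p,r)$ torus knot, which uses $p$ strands and has self-writhe $r(p-1)$.

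The first formula below is the cabling formula of Marc Rosso and Vaughan Jones~\cite{rj} with the core included, and we prove it by their argument; see also~\cite{m,v}. The second uses the character identity which underlies Steinberg's tensor product theorem.

\begin{lemma}
\label{steinberg}
Let $r>0$ be prime to $p$. Color the core by $a$ and the torus knot by $b$. Then
\begin{equation}
\label{cable}
\ch{E_p^r}=\theta_a^{-r/p}\,\theta_b^{-rp}\;T^{r/p}\bigl(\chi_a(u)\chi_b(pu)\bigr).
\end{equation}
If $a=p$, then $\ch{E_p^r}=\chi_{pb}$, which does not depend on $r$.
\end{lemma}

\begin{proof}
By (\ref{fulltwist}), the operator
$$U_n=(\theta_n\theta_a^{-1}\theta_b^{-p})^{-1/p}\,E_p|M_n$$
satisfies $U_n^p=1$. Its eigenvalues are roots of unity, so $\tr U_n^r$ is a complex number and can be computed at $h=0$. There $E_p^r$ fixes the factor $V_a$ and permutes the $p$ factors $V_b$ in a single cycle. The weighted trace of this permutation is $\chi_a(u)\chi_b(pu)$. Therefore
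$$\sum_n(\tr U_n^r)\chi_n=\chi_a(u)\chi_b(pu),$$
and so
$$\sum_n\tr(E_p^r|M_n)\chi_n=(\theta_a\theta_b^p)^{-r/p}\,T^{r/p}\bigl(\chi_a(u)\chi_b(pu)\bigr).$$
Multiplying by $\theta_b^{-r(p-1)}$ gives (\ref{cable}).

If $a=p$, then
$$\chi_p(u)\chi_b(pu)=\frac{\sinh pu}{\sinh u}\cdot\frac{\sinh pbu}{\sinh pu}=\chi_{pb}(u).$$
Also $\theta_{pb}=\theta_p\theta_b^{p^2}$, so the scalars in (\ref{cable}) cancel.
\end{proof}

\begin{example}
For $r>0$ prime to $N$, let $\Lambda_r$ be the closure of $E_N^r$. Its linking number is $r$, and $\Lambda_1$ is the Hopf link. By Lemmas~\ref{rules} and~\ref{steinberg},
\begin{equation}
\label{hopf}
J_{\Lambda_r}(N,b)=[Nb]\qquad\text{for every }b.
\end{equation}
In particular
$$J'_{\Lambda_r}(N)=q^{-N(N-1)/2}\bigl(1+q^N+q^{2N}+\cdots+q^{(N-1)N}\bigr).$$
For this infinite family of positive braids, the pattern with which the polynomials of~\cite{a,ck} begin makes up the entire polynomial.
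\end{example}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Write $L=O\cup P$ with $O$ unknotted. The exterior of $O$ is a solid torus containing $P$, so we may regard $P$ as a pattern. Let $L_r$ be obtained from $\Lambda_r$ by replacing the torus knot with its untwisted satellite with pattern $P$. Then $L_1=L$.

By the satellite formula of Morton and Strickland~\cite{ms}, a colored pattern may be replaced by a finite linear combination of colors on its companion, with coefficients $f_b$ which depend only on the colored pattern. An untwisted satellite preserves the zero framings of the components of $P$. Thus by (\ref{hopf}),
$$J_{L_r}(N)=\sum_b f_b\,J_{\Lambda_r}(N,b)=\sum_bf_b\,[Nb]=J_L(N).$$

It remains to see that there are infinitely many different $L_r$. For $r\geq2$, the exterior $X_r$ of $\Lambda_r$ has a unique Seifert fibration, over an annulus, with one exceptional fiber of order $r$. The exterior of $L_r$ is the union of $X_r$ and the exterior of $L$ along a torus. Both parts are irreducible and have incompressible boundary, since $L$ is non-split and has at least two components. Hence $X_r$ is isotopic to a union of fibers in a Seifert piece of the torus decomposition of the exterior of $L_r$~\cite{js}, and that piece has an exceptional fiber of order $r$. Only finitely many such orders occur for any one link.
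\end{proof}

We will also need to know how the character in Lemma~\ref{steinberg} depends on $r$ in the other colors. Fix $N$, and write $b_{p,r}$ for $\ch{E_p^r}$ with both components colored $N$. By (\ref{cable}) its constant term is $N^2$, so it is a unit of $\A$.

\begin{lemma}
\label{variation}
We have $b_{p,p+1}=c_p\,b_{p,1}(1+\eta_p)$, where $c_p$ is a unit of $\C[[h]]$ and
$$\eta_p\equiv\kappa_p\,hu^2\pmod{\m^3},\qquad \kappa_p=\frac{p^2(N^2-1)(N^2-p^2)}{18}.$$
\end{lemma}

\begin{proof}
Let
$$F(u)=\chi_N(u)\chi_N(pu)\sinh u=\frac{\sinh Nu\,\sinh Npu}{\sinh pu}.$$
By (\ref{cable}), up to a unit of $\C[[h]]$ the series $b_{p,r}$ equals
$$\frac{F}{\sinh u}\Bigl(1+\frac{rh}{4p}\,\frac{F''}{F}+O(h^2)\Bigr).$$
Let $c_p$ be the value of $b_{p,p+1}/b_{p,1}$ at $u=0$. Then $\eta_p$ vanishes at $u=0$ and at $h=0$, so it is divisible by $hu^2$. Its coefficient of $hu^2$ is one quarter of the coefficient of $u^2$ in $F''/F$.

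Put $A=N^2$, $B=N^2p^2$ and $C=p^2$. From $\log(\sinh z/z)=z^2/6-z^4/180+\cdots$ we get $F=N^2u\exp(\alpha u^2+\gamma u^4+\cdots)$, where
$$\alpha=\frac{A+B-C}{6},\qquad\gamma=-\frac{A^2+B^2-C^2}{180}.$$
Thus
$$\frac{F''}{F}=(\log F)''+\bigl((\log F)'\bigr)^2=6\alpha+(4\alpha^2+20\gamma)u^2+\cdots.$$
Finally,
$$4\alpha^2+20\gamma=\frac{(A+B-C)^2-A^2-B^2+C^2}{9}=\frac{2(A-C)(B-C)}{9},$$
which is $4\kappa_p$.
\end{proof}

\section{Positive Braids: Proof of Theorem 1}
\label{positive}

Fix a finite set $S$ of positive integers with $1\in S$ and $k=|S|\geq2$. For each $p\in S$ we can choose between $E_p$ and $E_p^{p+1}$, and the color $p$ does not see which was chosen. We make these choices in all $2^k$ ways and divide the resulting braids into two halves by parity. This is a multiplicative version of Prouhet's classical construction of sets with equal power sums.

\begin{definition}
For $I\subset S$, put $r_p(I)=p+1$ if $p\in I$ and $r_p(I)=1$ otherwise, and put $\epsilon(I)=(-1)^{k-|I|}$. Let
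$$\beta_I=\Delta^2\bigotimes_{p\in S}E_p^{r_p(I)},\qquad
\beta_\pm=\Delta^2\bigotimes_{\epsilon(I)=\pm1}\beta_I,$$
with the factors in any order. Let $L_\pm$ be the closure of $\beta_\pm$.
\end{definition}

Both braids are positive, and each contains $2^{k-2}$ copies of each block $E_p$ and $E_p^{p+1}$. So $L_+$ and $L_-$ both have $k2^k$ components and have the same total linking number. The comparison below is therefore the same in the other usual normalizations of the colored Jones polynomial of a link.

\begin{theorem}
\label{leading}
a) If $N\in S$, then $J_{L_+}(N)=J_{L_-}(N)$.

b) For every $N$,
$$\frac{J_{L_+}(N)}{J_{L_-}(N)}=1+\frac32(k+1)(k-1)!\;\kappa\,h^{2k}+O(h^{2k+1}),$$
where
$$\kappa=\prod_{p\in S}\frac{p^2(N^2-1)(N^2-p^2)}{18}.$$
In particular $J_{L_+}(N)\neq J_{L_-}(N)$ if $N\notin S$.

c) $L_+$ and $L_-$ are links of isolated plane curve singularities.
\end{theorem}

We give the smallest case before the proof.

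\begin{example}
Let $S=\{1,2\}$, and consider the $5$-strand braids
$$\beta(i,j)=\Delta^2\sigma_1^{2i}(\sigma_3^2\sigma_4)^j.$$
Then $L_+$ and $L_-$ are the closures of the $10$-strand braids
$$\Delta^2\bigl(\beta(1,1)\otimes\beta(2,3)\bigr)\quad\text{and}\quad\Delta^2\bigl(\beta(1,3)\otimes\beta(2,1)\bigr).$$
In the color $2$ the character of $\beta(i,j)$ is the same for $j=1$ and $j=3$, so the two links have the same Jones polynomial. In general
$$\frac{J_{L_+}(N)}{J_{L_-}(N)}=1+\frac{(N^2-1)^3(N^2-4)}{18}\,h^4+O(h^5),$$
so every color $N\geq3$ distinguishes them.
\end{example}

\begin{proof}[Proof of Theorem~\ref{leading}]
Color every component by $N$. For each $p\in S$, the closure of $\beta_I$ has one component with one strand and one with $p$ strands. Let $\lambda=\prod_{p\in S}\theta_N^{-(p^2+1)}$, which does not depend on $I$. Lemma~\ref{rules} gives
\begin{equation}
\label{twolevels}
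\begin{split}
\ch{\beta_I}&=\lambda\,T\Bigl(\prod_{p\in S}b_{p,r_p(I)}\Bigr),\\
\ch{\beta_\pm}&=\lambda^{2^{k-1}}\,TG_\pm,\qquad\text{where } G_\pm=\prod_{\epsilon(I)=\pm1}\ch{\beta_I}.
\end{split}
\end{equation}
All of these are units of $\A$ by Lemma~\ref{heat}.

Part a: Suppose $N\in S$, and let $I'$ be obtained from $I$ by adding or removing $N$. By Lemma~\ref{steinberg} we have $b_{N,1}=b_{N,N+1}$, and therefore $\ch{\beta_I}=\ch{\beta_{I'}}$. The map $I\mapsto I'$ is a bijection which reverses $\epsilon$. Hence $G_+=G_-$ and $\ch{\beta_+}=\ch{\beta_-}$. Now set $u=h/2$.

Part b: We first find the lowest term of $G_+/G_--1$, and then apply the outer full twist.

Step 1: Let $g=\prod_{p\in S}b_{p,1}$. By (\ref{twolevels}) and Lemma~\ref{variation},
$$\ch{\beta_I}=\lambda\cdot Tg\cdot\prod_{p\in I}c_p\cdot\E_g\Bigl(\prod_{p\in I}(1+\eta_p)\Bigr).$$
The signs $\epsilon(I)$ sum to zero over all $I$. Since $k\geq2$, they also sum to zero over those $I$ which contain a given $p$. So $\lambda$, $Tg$ and the $c_p$ all cancel from $G_+/G_-$.

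Introduce variables $y_p$ for $p\in S$, and write $y_I=\prod_{p\in I}y_p$ and $\eta_I=\prod_{p\in I}\eta_p$. Put
$$\Phi(y)=\log\E_g\Bigl(\prod_{p\in S}(1+y_p\eta_p)\Bigr)=\log\Bigl(1+\sum_{I\neq\emptyset}y_I\,\E_g(\eta_I)\Bigr).$$
By Lemmas~\ref{heat} and~\ref{variation},
\begin{equation}
\label{moments}
\E_g(\eta_I)\equiv\Bigl(\prod_{p\in I}\kappa_ph\Bigr)H(u^{2|I|})\pmod{\m^{2|I|+1}}.
\end{equation}
In particular, the coefficient in $\Phi$ of a monomial of degree $d$ in the $y_p$ lies in $\m^{2d}$. We may therefore substitute for $y$ the indicator vector $\mathbf 1_I$ of a subset, and
$$\log\frac{G_+}{G_-}=\sum_{I\subset S}\epsilon(I)\,\Phi(\mathbf 1_I).$$
This alternating sum removes every monomial which omits a variable, and keeps the coefficient of every other monomial once. Among the latter, only $y_S$ has degree at most $k$. So modulo $\m^{2k+1}$, the series $\log(G_+/G_-)$ is the coefficient of $y_S$ in $\Phi$.

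Step 2: By (\ref{moments}), modulo $\m^{2k+1}$ that coefficient is $\kappa h^k$ times the coefficient of $y_S$ in
$$\log H\Bigl(\prod_{p\in S}(1+y_pu^2)\Bigr).$$
To find it we may set every $y_p^2$ equal to zero. The product then becomes $e^{su^2}$ with $s=\sum_py_p$. The monomial $y_S$ occurs in $s^j$ only for $j=k$, where its coefficient is $k!$. Part b) of Lemma~\ref{heat} now gives
$$\frac{G_+}{G_-}\equiv1+k!\,\kappa\Bigl(\frac{3h^{2k}}{2k}+h^{2k-1}u^2\Bigr)\pmod{\m^{2k+1}}.$$

Step 3: By (\ref{twolevels}) we have $\ch{\beta_+}/\ch{\beta_-}=\E_{G_-}(G_+/G_-)$. Part a) of Lemma~\ref{heat} and the formula $H(u^2)=u^2+\frac32h$ show that
$$\frac{\ch{\beta_+}}{\ch{\beta_-}}\equiv1+k!\,\kappa\Bigl(\frac{3h^{2k}}{2k}+\frac{3h^{2k}}{2}+h^{2k-1}u^2\Bigr)\pmod{\m^{2k+1}}.$$
Set $u=h/2$. The last term becomes $O(h^{2k+1})$, as does every element of $\m^{2k+1}$. Since $k!\,(\frac3{2k}+\frac32)=\frac32(k+1)(k-1)!$, we obtain the stated formula. If $N\notin S$, then $N\neq1$ and no factor of $\kappa$ is zero.

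Part c: Choose distinct complex numbers $a_I$ for $I\subset S$, and put $z_{I,p}=y-a_Ix-px^2$. Consider the reduced plane curve
$$\prod_{\epsilon(I)=\pm1}\ \prod_{p\in S}z_{I,p}\bigl(z_{I,p}^{\,p}-x^{2p+r_p(I)}\bigr)=0.$$
Its link at the origin is the closure of the braid traced by the roots $y$ as $x$ runs once around a small circle about $0$; see~\cite{bk}. These roots are
$$y=x\Bigl(a_I+x\bigl(p+\zeta x^{r_p(I)/p}\bigr)\Bigr),\qquad\zeta=0\text{ or }\zeta^p=1.$$
For fixed $I$ and $p$, the points $p+\zeta x^{r_p(I)/p}$ trace a conjugate of $E_p^{r_p(I)}$ in a small disk about $p$, and these disks are disjoint. Multiplying a loop of configurations by $x$ adds a full twist. Thus, for fixed $I$, the expression in the outer parentheses traces a conjugate of $\beta_I$ in a small disk about $a_I$. The remaining factor $x$ adds the outer full twist, and the result is conjugate to $\beta_\pm$.
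\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Any two links agree in the color $1$. Each coefficient of $J_L(N)$, as a power series in $h$, is the trace of a fixed element of $U(sl_2)^{\otimes\mu}$ on $V_N^{\otimes\mu}$, and so is a polynomial in $N$~\cite{mm}. Hence two links which agree in infinitely many colors agree in all of them. This proves that the condition on $S$ is necessary.

If $S$ consists of all positive integers, take both links to be the trefoil. If $S=\{1\}$, take the unknot and the positive trefoil $K$; the lowest degree of $J'_K(N)$ is $N-1$ by~\cite{a}. Every other case is covered by Theorem~\ref{leading}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{independent}]
For $2\leq N\leq M$, let $L^N_\pm$ be the links of Theorem~\ref{leading} for the set $S=\{1,\ldots,M+1\}\setminus\{N\}$. Number the classes of $\sim_N$, and let $e_N(i)\in\{1,\ldots,l\}$ be the number of the class containing $i$. Let $L_i$ be a connected sum, over all these $N$, of $e_N(i)$ copies of $L_+^N$ and $l-e_N(i)$ copies of $L_-^N$. Forming each sum by letting two adjacent braids share a strand, we obtain the closure of a positive braid.

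The polynomial $J'$ is multiplicative under connected sum. In the color $N$ every pair other than $L^N_\pm$ agrees, so
$$\frac{J_{L_i}(N)}{J_{L_j}(N)}=\left(\frac{J_{L_+^N}(N)}{J_{L_-^N}(N)}\right)^{e_N(i)-e_N(j)}.$$
The ratio in parentheses is $1+ch^{2M}+\cdots$ with $c\neq0$. Thus the right side equals $1$ exactly when $e_N(i)=e_N(j)$.
\end{proof}

\begin{remark}
The same two links $L_\pm$ agree for every complex simple Lie algebra, when all components are colored by the representation of highest weight $(N-1)\rho$ with $N\in S$. Here $\rho$ is half the sum of the positive roots. To see this, index an irreducible representation by its highest weight plus $\rho$, and define $T^s\chi_\nu=\theta_\nu^s\chi_\nu$. The Weyl character formula gives $\chi_{p\rho}(u)\chi_\nu(pu)=\chi_{p\nu}(u)$. Since $\log\theta_\nu$ is proportional to $|\nu|^2-|\rho|^2$, we also have $\theta_{p\nu}=\theta_{p\rho}\theta_\nu^{p^2}$. With these two identities, and with quantum dimensions in place of $[n]$, the proofs of Lemma~\ref{rules}, Lemma~\ref{steinberg} and part a) of Theorem~\ref{leading} are unchanged.
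\end{remark}

\end{document}
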